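\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\Hscr}{\mathscr{H}}
\newcommand{\Kscr}{\mathscr{K}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\Oscr}{\mathscr{O}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1.}\hspace{0.4cm}}

\begin{document}

\title[Large deviations for Laplacian pinning models]
{A short proof of the sample path large deviation principle for Laplacian pinning models}
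\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Adams, Kister and Weber on the large deviations of a Gaussian integrated random walk with pinning at zero. It covers all pinning strengths and boundary data, and treats Dirichlet and free right boundary conditions together. There are two ingredients. Completing a square bounds the mass of any half-space, uniformly in the set of pinned sites. A supermultiplicative inequality identifies the free energy when pinning is allowed on part of the chain only.
\end{abstract}

\maketitle

\section{Introduction and large deviation result}

\subsection{The models}
We consider fields $\phi\colon\Lambda_N\to\R$ on $\Lambda_N=\{-1,0,\dots,N+1\}$, $N\ge2$, with Hamiltonian
\[
\Hscr_N(\phi)=\frac12\|\Delta\phi\|^2=\frac12\sum_{k=0}^N(\Delta\phi_k)^2,
\qquad \Delta\phi_k=\phi_{k+1}+\phi_{k-1}-2\phi_k .
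\]
Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and scalar product on $\R^{\{0,\dots,N\}}$. The field is prescribed on $\{-1,0\}\cup D$, where $D=\{N,N+1\}$ in the \emph{Dirichlet case} and $D=\varnothing$ in the \emph{free case}. It is random on $S=\{1,\dots,N+1\}\setminus D$. Given boundary values $\psi$ and a pinning strength $\eps\ge0$, its law is
\begin{equation}\label{gibbs}
\gamma_N(\dd\phi)=\frac{1}{Z_{N,\eps}(\psi)}\,\ex^{-\Hscr_N(\phi)}
\prod_{k\in S}\big(\eps\delta_0(\dd\phi_k)+\dd\phi_k\big)
\prod_{k\in\Lambda_N\setminus S}\delta_{\psi_k}(\dd\phi_k).
\end{equation}

This describes a semiflexible chain that is rewarded for each visit to zero. Its localisation transition was established by Caravenna and Deuschel \cite{CD08}. For pinning models with gradient interaction, large deviations and the selection of a limiting profile are studied in \cite{FS04,BFO09,FO10}, and in higher lattice dimensions in \cite{BCF15}. The large deviation principle (LDP) for \eqref{gibbs} is due to Adams, Kister and Weber \cite{AKW16}; see also the thesis \cite{Kis15}. The purpose of this note is to simplify its proof. The classification of the minimisers of the rate function, which is the other subject of \cite{AKW16}, is not discussed here.

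The difficulty of the Laplacian case is that a single zero does not split the chain into independent pieces. In \cite{AKW16} the pinned sets are therefore corrected so that they contain double zeros. The lower bound there uses the LDP without pinning. The upper bound uses the Gaussian isoperimetric inequality and a lower semicontinuity result for discrete energies. Exponential tightness requires a separate analysis of pinned sites near the boundary, and discrete bi-harmonic minimisers and an exact determinant formula enter along the way.

The proof below needs none of these tools, and it never cuts a path event into pieces. One half-space estimate, Lemma~\ref{L:half}, gives the upper bound, exponential tightness, and the concentration needed for the lower bound. The pinning enters only through a partition function with zero boundary data, which is evaluated in Lemma~\ref{L:free}. There, supermultiplicativity turns an easy lower bound for the \emph{complement} of a region into the upper bound for the region itself. This replaces the correction of pinned sets.

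Several ideas are taken from earlier work. The expansion over pinned sets is standard, and the reductions to finitely many intervals are variants of those in \cite{AKW16}. Renewal at double zeros, and the remark that the free energy exists by superadditivity, are in \cite{CD08}. Inequality \eqref{p2} is Fischer's determinant inequality. It is a special case of the FKG lattice condition for pinned sets, which appears in \cite{BV01} for gradient fields and in \cite{Sch20} for the membrane model. Approximate additivity of pinning free energies is used for gradient fields in \cite[Section~2]{BCF15}. A shift combined with symmetry for the lower bound, and Chebyshev's inequality combined with duality for the upper bound, are classical in large deviation theory; see \cite{DZ98}.

We state the theorem in Section~\ref{S:result} and prove it in Section~\ref{S:proof}. Appendix~\ref{App} derives the standard facts about partition functions that we use, including the existence of the free energy.

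\subsection{Sample path large deviations}\label{S:result}

\subsubsection{Empirical profile}
Let $h_N\in\Cscr([0,1];\R)$ be the linear interpolation of the values $h_N(k/N)=\phi_k/N^2$, $0\le k\le N$. Fix $\ba=(a,\alpha)\in\R^2$ in the free case and $\br=(a,\alpha,b,\beta)\in\R^4$ in the Dirichlet case, and set
\[
\psi_{-1}=aN^2-\alpha N,\qquad \psi_0=aN^2,\qquad
\psi_N=bN^2,\qquad \psi_{N+1}=bN^2+\beta N,
\]
the last two in the Dirichlet case only. We put $\psi_k=0$ for $k\in S$. The corresponding space of profiles, denoted by $H$ in both cases, is
\begin{align*}
H^2_{\ba}&=\{h\in H^2([0,1])\colon h(0)=a,\ \dot h(0)=\alpha\}&&\text{(free case)},\\
H^2_{\br}&=\{h\in H^2_{\ba}\colon h(1)=b,\ \dot h(1)=\beta\}&&\text{(Dirichlet case)}.
\end{align*}

\subsubsection{Large deviations for pinning models}
Write $Z_{N,\eps}(\zero)$ for the Dirichlet partition function with $\br=\zero$. The pinning free energy is
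\begin{equation}\label{tau}
\tau=\tau(\eps)=\lim_{N\to\infty}\frac1N\log\frac{Z_{N,\eps}(\zero)}{Z_{N,0}(\zero)}\in[0,\infty).
\end{equation}
Let $\Escr(h)=\frac12\int_0^1\ddot h(t)^2\,\dd t$ for $h\in H$ and $\Escr(h)=+\infty$ for all other continuous $h$, and define
\[
\Sigma(h)=\Escr(h)-\tau\,\big|\{t\in[0,1]\colon h(t)=0\}\big|.
\]
We write $|\cdot|$ for the Lebesgue measure of a set and $\#$ for its cardinality.

\begin{theorem}[{\cite[Theorem~1.5]{AKW16}}]\label{T:main}
Let $\eps\ge0$ and let the boundary data be arbitrary. In both the Dirichlet and the free case, $h_N$ under $\gamma_N$ satisfies the LDP in $(\Cscr([0,1];\R),\|\cdot\|_\infty)$ with speed $N$ and good rate function $I=\Sigma-\inf_H\Sigma$. That is, $I$ has compact sublevel sets, and for $\Oscr$ open and $\Kscr$ closed,
\[
\liminf_{N\to\infty}\frac1N\log\gamma_N(h_N\in\Oscr)\ge-\inf_{\Oscr}I,
\qquad
\limsup_{N\to\infty}\frac1N\log\gamma_N(h_N\in\Kscr)\le-\inf_{\Kscr}I .
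\]
\end{theorem}

\section{Proofs: Large deviation principle}\label{S:proof}

\subsection{Expansion and key lemmas}
For $P,A\subseteq S$ define, with $0^0=1$,
\[
\lambda_P^\psi(\dd\phi)=\prod_{k\in S\setminus P}\dd\phi_k
\prod_{k\in P\cup(\Lambda_N\setminus S)}\delta_{\psi_k}(\dd\phi_k),
\qquad
\mu_A^\psi=\frac{\ex^{-\Hscr_N}}{(2\pi)^{(N+1)/2}}\sum_{P\subseteq A}\eps^{\#P}\lambda_P^\psi .
\]
Thus $\mu_A^\psi$ is the unnormalised model in which only the sites of $A$ may be pinned. Expanding the product in \eqref{gibbs} shows that $\gamma_N$ is $\mu_N:=\mu_S^\psi$ divided by its total mass. We have $\mu_A^\psi\le\mu_N$, and the two measures agree on the event that $\phi$ has no zero in $S\setminus A$. A superscript $0$ indicates zero boundary data, and
\[
W_N(A):=\mu_A^0\big(\R^{\Lambda_N}\big).
\]
The following two lemmas are proved in Section~\ref{S:lemmas}.

\begin{lemma}\label{L:half}
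For all boundary data, $A\subseteq S$, $u\in\R^{\{0,\dots,N\}}$ and $s\in\R$,
\begin{equation}\label{half}
\mu_A^\psi\big(\langle u,\Delta\phi\rangle\ge s\big)\le W_N(A)\,\ex^{\|u\|^2/2-s}.
\end{equation}
In particular, for every $M>0$,
\begin{equation}\label{slope}
\mu_A^\psi\big(\|\dot h_N-\alpha\|_\infty\ge M\big)\le 2N\,W_N(A)\,\ex^{-NM^2/2}.
\end{equation}
\end{lemma}

\begin{lemma}\label{L:free}
If $A_N\subseteq S$ is a union of integer intervals whose number is bounded in $N$, then
\[
\log W_N(A_N)=\tau\,\#A_N+o(N).
\]
\end{lemma}

\subsection{Proof of the lower bound}
We show that for $g\in H$ and $\delta>0$,
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac1N\log\mu_N\big(\|h_N-g\|_\infty<3\delta\big)\ge-\Sigma(g).
\end{equation}

\step{Reduction to finitely many intervals}
Since $g$ is $\Cscr^1$, the set $G=\{t\colon (g(t),\dot g(t))\neq(0,0)\}$ is open in $[0,1]$. Finitely many of its components cover the compact set $\{|g|\ge\delta\}\cup(G\cap\{0,1\})$. Let $U$ be their union and put $\hat g=g\one_U$, so that $\|\hat g-g\|_\infty\le\delta$.

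Both $g$ and $\dot g$ vanish at the finitely many boundary points of $U$ relative to $[0,1]$, and on $\{0,1\}\setminus U$. Hence $\hat g\in H$, with second derivative $\ddot g\one_U$. The zeros of $g$ in $U$ are simple, so there are at most countably many. Therefore
\begin{equation}\label{zeros}
1-|U|\ge|\{g=0\}|.
\end{equation}

\step{The shift}
Extend $\hat g$ to $\R$ by its tangent lines at $0$ and $1$, and let $\chi_k=N^2\hat g(k/N)$ for $k\in\Lambda_N$. With $\rho(x)=(1-|x|)_+$, Taylor's formula gives
\[
\Delta\chi_k=\int_U N\rho(Nt-k)\,\ddot g(t)\,\dd t .
\]
Each kernel $N\rho(N\cdot-k)$ has integral one over $\R$, and their sum over $k$ is at most $N$. So Jensen's inequality yields
\begin{equation}\label{energy}
\Hscr_N(\chi)\le N\Escr(g).
\end{equation}

The field $\chi$ equals $\psi$ outside $S$ and vanishes on $A_N=\{1\le k\le N-1\colon k/N\notin U\}$. Translation by $\chi$ therefore maps $\lambda_P^0$ to $\lambda_P^\psi$ for every $P\subseteq A_N$. Let $B=\{\phi\colon\|h_N\|_\infty<\delta\}$. Since $B$ and $\mu^0_{A_N}$ are invariant under $\phi\mapsto-\phi$,
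\[
\mu_{A_N}^\psi(\chi+B)
=\ex^{-\Hscr_N(\chi)}\int_B\cosh\langle\Delta\chi,\Delta\phi\rangle\,\mu^0_{A_N}(\dd\phi)
\ge\ex^{-\Hscr_N(\chi)}\mu^0_{A_N}(B).
\]
For zero boundary data we have $\|h_N\|_\infty\le\|\dot h_N\|_\infty$. Hence \eqref{slope} with $M=\delta$ gives $\mu^0_{A_N}(B)\ge\frac12W_N(A_N)$ for large $N$. The profile of $\chi$ converges uniformly to $\hat g$, so $\chi+B\subseteq\{\|h_N-g\|_\infty<3\delta\}$ for large $N$. By \eqref{energy} and Lemma~\ref{L:free},
\[
\mu_N\big(\|h_N-g\|_\infty<3\delta\big)
\ge\tfrac12\ex^{-N\Escr(g)}W_N(A_N)
=\ex^{-N\Escr(g)+N\tau(1-|U|)+o(N)} .
\]
Together with \eqref{zeros} and $\tau\ge0$, this proves \eqref{lower}.

\subsection{Proof of the upper bound}
We show that for $g\in\Cscr([0,1];\R)$ and every real $c<\Sigma(g)$ there is $\delta>0$ such that
\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac1N\log\mu_N\big(\|h_N-g\|_\infty<\delta\big)\le-c .
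\end{equation}

\step{The energy in terms of test functions}
Let $T=\R$ in the Dirichlet case and $T=(-\infty,1)$ in the free case. For $h\in\Cscr([0,1];\R)$ define $\bar h$ on $T$ by
\[
\bar h(t)=\begin{cases}
a+\alpha t,&t<0,\\
h(t),&0\le t\le1,\\
b+\beta(t-1),&t>1.
\end{cases}
\]
For $f\in\Cscr_c^\infty(T)$ put $L(f)=\int_T\bar g\,\ddot f\,\dd t$. We claim that
\begin{equation}\label{dual}
\Escr(g)\le\kappa:=\sup_{f\in\Cscr_c^\infty(T)}\Big\{L(f)-\frac12\int_0^1f^2\,\dd t\Big\}.
\end{equation}
We may assume $\kappa<\infty$. Optimising over real multiples of $f$ gives $L(f)^2\le2\kappa\int_0^1f^2\,\dd t$. By the Riesz representation theorem, $L(f)=\int_0^1qf\,\dd t$ for some $q$ with $\frac12\int_0^1q^2\,\dd t\le\kappa$. So the distributional second derivative of $\bar g$ on $T$ is $q\one_{[0,1]}\in L^2$. Consequently $g\in H^2([0,1])$ with $\ddot g=q$, and neither $\bar g$ nor its derivative has a jump in $T$. The absence of jumps is exactly the boundary condition in $H$, and \eqref{dual} follows.

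\step{Enclosing a ball in a half-space}
The set $\{g\ne0\}$ is open in $[0,1]$. By \eqref{dual} we can therefore choose $f\in\Cscr_c^\infty(T)$, a finite (possibly empty) union of closed intervals $K\subseteq\{g\neq0\}$, and then $\delta>0$, such that $|g|\ge\delta$ on $K$ and
\begin{equation}\label{choice}
L(f)-\delta\|\ddot f\|_\infty-\frac12\int_0^1f^2\,\dd t-\tau(1-|K|)>c .
\end{equation}
On the event $\{\|h_N-g\|_\infty<\delta\}$ the profile has no zero in $K$. On this event $\mu_N$ thus agrees with $\mu_{A_N}^\psi$, where now $A_N=\{k\in S\colon k/N\notin K\}$.

Let $\phi$ be a field in this event with boundary values $\psi$, and put $u_k=f(k/N)$, with $f=0$ outside $T$. The formula $\phi_k=N^2\bar h_N(k/N)$, $k/N\in T$, extends $\phi$ affinely beyond its prescribed ends, so all the new second differences vanish. Since $f$ has compact support in $T$, summation by parts produces no boundary terms for large $N$, and
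\[
\frac1N\sum_{k=0}^Nu_k\Delta\phi_k
=\frac1N\sum_{k\colon k/N\in T}\bar h_N(k/N)\,N^2\Delta u_k
\ge L(f)-\delta\|\ddot f\|_\infty-o(1).
\]
For the inequality, replace $\bar h_N$ by $\bar g$. The two functions agree outside $[0,1]$ and $|N^2\Delta u_k|\le\|\ddot f\|_\infty$, so the error is at most $\frac{N+1}{N}\delta\|\ddot f\|_\infty$. The remaining sum does not depend on $\phi$. It converges to $L(f)$ as a Riemann sum, because $N^2\Delta u_k-\ddot f(k/N)\to0$ uniformly in $k$.

Now \eqref{half} gives
\[
\frac1N\log\mu_N\big(\|h_N-g\|_\infty<\delta\big)
\le\frac1N\log W_N(A_N)+\frac1{2N}\sum_{k=0}^Nu_k^2-L(f)+\delta\|\ddot f\|_\infty+o(1).
\]
The first term on the right tends to $\tau(1-|K|)$ by Lemma~\ref{L:free}, and the second tends to $\frac12\int_0^1f^2\,\dd t$. So \eqref{choice} implies \eqref{upper}.

\subsection{Conclusion}
By \eqref{lower}, every open set $\Oscr$ satisfies
\begin{equation}\label{open}
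\liminf_{N\to\infty}\frac1N\log\mu_N(h_N\in\Oscr)\ge-\inf_{\Oscr}\Sigma .
\end{equation}
The set $\Lscr_M$ of functions with $h(0)=a$ and Lipschitz constant at most $|\alpha|+M$ is compact by the Arzel\`a--Ascoli theorem. By \eqref{slope} and Lemma~\ref{L:free}, both applied to $S$,
\begin{equation}\label{tight}
\limsup_{N\to\infty}\frac1N\log\mu_N(h_N\notin\Lscr_M)\le\tau-\frac{M^2}2 .
\end{equation}
Let $\Kscr$ be closed and $c<\inf_\Kscr\Sigma$. Take $M$ with $M^2/2-\tau>c$ and cover $\Kscr\cap\Lscr_M$ by finitely many balls satisfying \eqref{upper}. Summing these bounds and \eqref{tight}, and then letting $c\uparrow\inf_\Kscr\Sigma$, we get
\begin{equation}\label{closed}
\limsup_{N\to\infty}\frac1N\log\mu_N(h_N\in\Kscr)\le-\inf_{\Kscr}\Sigma .
\end{equation}
For the whole space, \eqref{open} and \eqref{closed} give $\frac1N\log\mu_N(\R^{\Lambda_N})\to-\inf_H\Sigma$. This limit is finite, since $H\neq\varnothing$ and $\Sigma\ge-\tau$. Dividing by the total mass yields both bounds of Theorem~\ref{T:main}.

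It remains to see that $I$ is good. Comparing \eqref{open} with \eqref{upper} shows that, for each $c<\Sigma(g)$, we have $\Sigma\ge c$ on a ball around $g$. So $\Sigma$ is lower semicontinuous. Comparing \eqref{open} with \eqref{tight} shows that $\Sigma\ge M^2/2-\tau$ outside $\Lscr_M$. Each sublevel set is therefore a closed subset of some $\Lscr_M$, hence compact. \qed

\subsection{Proofs of the lemmas}\label{S:lemmas}

\begin{proof}[Proof of Lemma~\ref{L:half}]
Fix $P\subseteq A$. Then $\lambda_P^0$ is Lebesgue measure on the linear space $V$ of fields supported in $S\setminus P$, and $\lambda_P^\psi$ is its translate by $\psi$. Decompose $u-\Delta\psi=\Delta\eta+v$ with $\eta\in V$ and $v$ orthogonal to $\Delta V$. For $\phi=\psi+\eta+\xi$ with $\xi\in V$ we have
\[
\langle u,\Delta\phi\rangle-\Hscr_N(\phi)
=\tfrac12\|u\|^2-\tfrac12\|\Delta\xi-v\|^2
\le\tfrac12\|u\|^2-\Hscr_N(\xi).
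\]
Exponentiating, integrating over $\xi$ and summing over $P$ with weights $\eps^{\#P}$ gives
\[
\int\ex^{\langle u,\Delta\phi\rangle}\,\mu_A^\psi(\dd\phi)\le\ex^{\|u\|^2/2}\,W_N(A).
\]
Chebyshev's inequality now yields \eqref{half}.

For $0\le k<N$, the slope of $h_N$ on $(\frac kN,\frac{k+1}N)$ is $\alpha+\frac1N\sum_{j=0}^k\Delta\phi_j$. So \eqref{slope} follows by applying \eqref{half} with $s=NM^2$ to the $2N$ vectors $u=\pm M\one_{\{0,\dots,k\}}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:free}]
We use the quantities $p$, $w$, $w_n$ and $z_n$ of Appendix~\ref{App}. If $\eps=0$, then $\tau=0$ and $W_N(A_N)=p(D)=\ex^{o(N)}$ by \eqref{Wp} and \eqref{p1}. So let $\eps>0$, and for finite $A\subset\{1,2,\dots\}$ put
\[
F(A)=\sum_{P\subseteq A}w(P)\ge1 .
\]
By \eqref{Wp} and \eqref{p2},
\[
p(D)F(A_N)\le W_N(A_N)\le\eps^{-\#D}F(A_N\cup D).
\]
It therefore suffices to prove that $\log F(A)=\tau\#A+o(N)$ whenever $A\subseteq\{1,\dots,N+1\}$ is a union of boundedly many intervals. By \eqref{p2} again,
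\begin{equation}\label{super}
F(A\cup A')\ge F(A)F(A')\qquad\text{for disjoint }A,A'.
\end{equation}

For the lower bound, consider an interval $J=\{m-1,\dots,m+n\}\subseteq\{1,\dots,N+1\}$ with $n\ge2$. Keep only those $P\subseteq J$ that contain its first two and last two sites. By \eqref{p3} and \eqref{z},
\[
F(J)\ge w_mz_n=\ex^{\tau\#J+o(N)},
\]
uniformly in $J$. For intervals with at most three sites use $F\ge1$. Then \eqref{super} gives $\log F(A)\ge\tau\#A-o(N)$.

For the upper bound, note that $A'=\{1,\dots,N+1\}\setminus A$ is also a union of boundedly many intervals. Use \eqref{super}, then \eqref{p2}, and finally \eqref{z} and the lower bound for $A'$:
\[
F(A)\le\frac{F(\{1,\dots,N+1\})}{F(A')}
\le\frac{z_{N+3}}{w_{N+3}\,F(A')}
\le\ex^{\tau N-\tau\#A'+o(N)}=\ex^{\tau\#A+o(N)}.\qedhere
\]
\end{proof}

\appendix
\section{Partition function}\label{App}

Let $X$ be the Gaussian integrated random walk: $X_{-1}=X_0=0$, and the $\Delta X_k$, $k\ge0$, are independent standard normal variables. For finite $P\subset\{1,2,\dots\}$ let $p(P)$ be the density of $(X_k)_{k\in P}$ at the origin, with $p(\varnothing)=1$. The vector $(X_1,\dots,X_{N+1})$ has density $(2\pi)^{-(N+1)/2}\ex^{-\Hscr_N}$, so
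\begin{equation}\label{Wp}
W_N(A)=\sum_{P\subseteq A}\eps^{\#P}p(P\cup D).
\end{equation}
Successive conditioning gives
\[
p(P)=\prod_{k\in P}\big(2\pi\Var(X_k\mid X_j\colon j\in P,\ j<k)\big)^{-1/2}.
\]
A Gaussian conditional variance can only decrease when we condition on more variables. In particular, the one above lies between $\Var(X_k\mid X_1,\dots,X_{k-1})=1$ and $\Var X_k=\sum_{j=1}^kj^2\le k^3$. Hence
\begin{align}
(2\pi n^3)^{-\#P/2}\le p(P)&\le1&&\text{for }P\subseteq\{1,\dots,n\},\label{p1}\\
p(P\cup Q)&\ge p(P)p(Q)&&\text{for disjoint }P,Q.\label{p2}
\end{align}
Given a past with $X_{m-1}=X_m=0$, the process $(X_{m+k})_{k\ge1}$ is a copy of $(X_k)_{k\ge1}$. So for every finite $Q\subset\{1,2,\dots\}$,
\begin{equation}\label{p3}
p\big(P\cup(m+Q)\big)=p(P)p(Q)\qquad\text{if }\{m-1,m\}\subseteq P\subseteq\{1,\dots,m\}.
\end{equation}

The limit \eqref{tau} is trivially zero for $\eps=0$. For $\eps>0$ and $n\ge2$ put
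\[
w(P)=\eps^{\#P}p(P),\qquad w_n=w(\{n-1,n\}),\qquad
z_n=\sum_{P\subseteq\{1,\dots,n-2\}}w\big(P\cup\{n-1,n\}\big).
\]
Clearly \eqref{p2} and \eqref{p3} also hold for $w$. We have $z_{m+n}\ge z_mz_n$ by \eqref{p3}, while \eqref{p1} gives $0<z_n\le(1+\eps)^n$ and $\log w_n=O(\log n)$. By Fekete's lemma, $\frac1n\log z_n$ has a finite limit. Moreover, $Z_{N,\eps}(\zero)/Z_{N,0}(\zero)=z_{N+1}/w_{N+1}\ge1$ by \eqref{Wp}. So the limit \eqref{tau} exists in $[0,\infty)$, and
\begin{equation}\label{z}
\log z_n=\tau n+o(n),\qquad \log w_n=o(n).
\end{equation}

\end{document}
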